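\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,paralist,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\NS}{\mathscr{N}}
\newcommand{\rad}{\mathsf{Rad}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\lFD}{\mathrm{l.Findim}}
\newcommand{\rFD}{\mathrm{r.Findim}}
\newcommand{\lfd}{\mathrm{l.findim}}
\newcommand{\rfd}{\mathrm{r.findim}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{eg}[defn]{Example}
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{The Finitistic Dimensions of the Descent Algebras}
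\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any field, the left and right finitistic dimensions of the descent algebra of a finite Coxeter group are at most the rank of the group. This includes the modular case, where the global dimension is infinite and the algebra need not be standardly stratified. For the symmetric group of degree $n$ in a fixed positive characteristic, we show that the right finitistic dimension has order of growth exactly $\sqrt n$. The main tool is a criterion which detects non-exactness in a complex of projective modules by means of a commutative quotient of the algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system and let $F$ be a field of characteristic $p$. Solomon \cite{Sol} found a subalgebra $\D_F(W)$ of $FW$, the descent algebra, whose multiplication lifts that of the permutation characters on parabolic subgroups. Bidigare \cite{Bid} identified it with the algebra of $W$-invariants in the face algebra of the reflection arrangement. For the symmetric group $\mathfrak S_n$ we denote it by $\D_{n,F}$. In this case it is closely related to free Lie algebras \cite{GR} and to noncommutative symmetric functions \cite{GKLLRT}.

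We recall what is known about its modules. The simple modules are one-dimensional, and in positive characteristic they were classified by Atkinson--Pfeiffer--van Willigenburg \cite{APW}. When $p\nmid|W|$, the Ext quiver has no oriented cycles, and it was found for types $\A$ and $\mathbb B$ by Schocker \cite{Sch} and Saliola \cite{Sal}. Benson--Lim \cite{BL} compared the cohomology at large primes with that in characteristic zero. The representation type of $\D_{n,F}$ was determined by Schocker in characteristic zero and by Erdmann--Lim \cite{EL} in positive characteristic; the other Coxeter types are studied in \cite{EL2}. In particular, $\D_{n,F}$ is wild for all $n\geq6$. One therefore cannot hope to list its indecomposable modules, and it is natural to look for restrictions which all modules obey.

When $p\nmid|W|$ there is a strong restriction, namely that the global dimension is finite. This fails whenever $p$ divides $|W|$. The Ext quiver then has loops, and it may also have oriented cycles through distinct vertices, as it does for $\D_{5,F}$ with $p=2$ (see \cite{EL}). The substitute for the global dimension is the finitistic dimension, the supremum of those projective dimensions which are finite. The question of its finiteness goes back to Bass \cite{Bass}. It is finite for tame algebras, by Chen--Chen--Wen--Xia \cite{CCWX}, and for standardly stratified algebras, by \'Agoston--Happel--Luk\'acs--Unger \cite{AHLU}. Neither result covers the modular descent algebras (see Example \ref{Eg:D7}).

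In this paper, we settle the question for every descent algebra. We write $\lFD$ and $\rFD$ for the finitistic dimensions taken over all left and right modules, and $\lfd$ and $\rfd$ when only finitely generated modules are allowed.

\begin{thm}\label{T:main}
Let $(W,S)$ be a finite Coxeter system and let $F$ be any field. Then
\[\lFD\,\D_F(W)\leq|S|\qquad\text{and}\qquad\rFD\,\D_F(W)\leq|S|.\]
\end{thm}

For right modules we obtain a sharper bound which depends on $p$. In type $\A$ it has the correct order of magnitude. Our convention for the two sides is that of \cite{EL}, and is recalled in Subsection \ref{SS:descent}.

\begin{thm}\label{T:typeA}
Suppose that $F$ has prime characteristic $p$. For all $n\geq1$,
\[\lfloor\sqrt n/9\rfloor\ \leq\ \rfd\,\D_{n,F}\ \leq\ \rFD\,\D_{n,F}\ <\ \sqrt{2(p-1)n}.\]
The lower bound also holds for $\lfd\,\D_{n,F}$.
\end{thm}

Our method is as follows. In a finite projective resolution which is too long, we write down a cycle that is not a boundary. It is detected by the ring of parabolic permutation characters, formed over $\Z$ and only then reduced modulo $p$. This commutative quotient of $\D_F(W)$ is not semisimple in the modular case, but it kills every path between distinct vertices of the quiver. For left modules, the argument applies to the invariants of any finite left regular band (Theorem \ref{T:left}). For right modules, we need an element which is annihilated by all faces other than the origin and which survives in the commutative quotient. We construct one for every $W$ and $p$, using the classification of finite Coxeter groups.

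Section \ref{S:prelim} contains the background. In Section \ref{S:criterion}, we prove the criterion and apply it to left modules. The elements needed for right modules are constructed in Section \ref{S:cusp}. Theorems \ref{T:main} and \ref{T:typeA} are proved in Sections \ref{S:main} and \ref{S:typeA}. We do not determine the order of growth for left modules, and we close with this question and an example.

\section{Preliminaries}\label{S:prelim}

Throughout, $F$ is an arbitrary field of characteristic $p$. Following \cite{EL}, we write $p=\infty$ in characteristic zero; then no positive integer is divisible by $p$. Algebras are finite-dimensional unless they are said to be graded, but modules need not be.

\subsection{Basic algebras}
Let $A$ be a basic $F$-algebra, by which we mean that its simple modules are one-dimensional. We identify the simple modules, on either side, with the set $\Pi(A)$ of algebra homomorphisms $A\to F$. Fix orthogonal primitive idempotents $e_\lambda$, for $\lambda\in\Pi(A)$, such that $\sum e_\lambda=1$ and $\mu(e_\lambda)=\delta_{\lambda\mu}$. A finite-dimensional module is annihilated by $e_\lambda$ if and only if $\lambda$ is not one of its composition factors.

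Since $\rad(A)$ is nilpotent, every left $A$-module has a minimal projective resolution $(P_\bullet,\partial)$; see \cite{Bass}. Each $P_i$ is a direct sum of copies of the modules $Ae_\lambda$, we have $\partial(P_i)\subseteq\rad(A)P_{i-1}$, and the length of the resolution is the projective dimension.

\subsection{Left regular bands and their invariants}\label{SS:LRB}
We refer to Brown \cite{Bro} for the facts in this paragraph. A left regular band is a monoid $B$ in which $xyx=xy$ for all $x,y$. We assume that $B$ is finite. There are a lattice $L$ and a surjection $\sigma:B\to L$, the support map, such that
\[\sigma(xy)=\sigma(x)\vee\sigma(y),\qquad xy=x\iff\sigma(y)\leq\sigma(x).\]
The algebra $FB$ is basic. Its simple modules are the $\chi_X$ for $X\in L$, where $\chi_X(y)=1$ if $\sigma(y)\leq X$ and $\chi_X(y)=0$ otherwise.

Let a finite group $G$ act on $B$ by automorphisms, and put $A=(FB)^G$. The orbit sums form a basis of $(\Z B)^G$, and $A=F\otimes_\Z(\Z B)^G$. Let $\lambda_X$ be the restriction of $\chi_X$ to $A$; it depends only on the $G$-orbit of $X$. The common kernel of the $\lambda_X$ lies in $\rad(FB)$, so it is nilpotent. Hence $A$ is basic and $\Pi(A)=\{\lambda_X:X\in L\}$. Different orbits may give the same simple module.

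The support map extends to a ring homomorphism from $\Z B$ to the commutative monoid ring $\Z L$. If $\mathcal O\subseteq B$ is an orbit which meets $\sigma^{-1}(X)$, then the sum of $\mathcal O$ is sent to
\[|\mathcal O\cap\sigma^{-1}(X)|\sum_{X'\in GX}X'.\]
Let $m_X$ be the greatest common divisor of the numbers $|\mathcal O\cap\sigma^{-1}(X)|$. Then the ring $\sigma((\Z B)^G)$ has a $\Z$-basis consisting of the elements $\varphi_X=m_X\sum_{X'\in GX}X'$, one for each orbit in $L$. We obtain a surjective algebra homomorphism
\[\theta:A\longrightarrow R:=F\otimes_\Z\sigma\big((\Z B)^G\big).\]
The algebra $R$ is commutative and has the $\varphi_X$ as a basis. In particular, $\varphi_X\neq0$ in $R$ even when $p\mid m_X$.

\subsection{Descent algebras}\label{SS:descent}
Let $W$ act as a reflection group on a Euclidean space $V$ of dimension $|S|$. A face of the reflection arrangement is determined by its signs $+,-,0$ with respect to the reflecting hyperplanes. The product $xy$ of two faces has the sign of $x$ where this is non-zero, and the sign of $y$ elsewhere. This makes the set $\Sigma$ of faces a left regular band, whose identity $1$ is the origin. The lattice $L$ consists of the flats, that is, the intersections of reflecting hyperplanes, ordered by inclusion. The support of a face is its linear span.

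By \cite{Bid} (see also \cite{Bro}), we may identify
\[\D_F(W)=(F\Sigma)^W.\]
For $J\subseteq S$, Solomon's basis element $\Xi^J$ is the orbit sum of the face of the fundamental chamber with stabiliser $W_J$. Thus $\Xi^S=1$ and $\Xi^\emptyset$ is the sum of all chambers. The product $\Xi^J\Xi^K$ involves only those $\Xi^I$ with $I\subseteq J$. This agrees with the multiplication rule in \cite{EL}. Some authors use the opposite algebra, which exchanges left and right.

For a flat $X$, let $W_X$ and $N_X$ be its pointwise and setwise stabilisers. We use the following standard facts \cite[Chapter 1]{Hum}. The group $W_X$ is a reflection group on $X^\perp$, and $X^\perp$ is spanned by roots. The stabiliser of a face $x$ is $W_{\sigma(x)}$. The fixed space of any subgroup of $W$ is a flat.

It follows that $m_X=|N_X:W_X|$, and that $\theta(\Xi^J)=\varphi_X$ where $X$ is the fixed space of $W_J$. So $\theta$ is the reduction modulo $p$ of Solomon's homomorphism onto the ring of parabolic permutation characters. Note that $\theta(a)\neq0$ whenever the coefficient of $\Xi^\emptyset$ in $a$ is non-zero.

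\subsection{Simple modules}
Call a flat $X$ \emph{special} if $p\nmid m_X$. The first two parts of the next lemma recover the classification of the simple modules in \cite{APW}.

\begin{lem}\label{L:special}\
\begin{enumerate}[(i)]
\item For each flat $Y$, there is a special flat $X\subseteq Y$ with $\lambda_X=\lambda_Y$.
\item If $X$ is special and $\lambda_X=\lambda_Y$, then $wX\subseteq Y$ for some $w\in W$.
\item If $\lambda_Y=\lambda_0$ for some flat $Y\neq0$, then there are a flat $Z\neq0$ and a $p$-subgroup $P\leq N_Z$ with $Z^P=0$.
\end{enumerate}
In particular, the simple modules correspond to the $W$-orbits of special flats.
\end{lem}

\begin{proof}
Suppose that $Y$ is not special, and let $P$ be a Sylow $p$-subgroup of $N_Y$. Then $Y^P$ is a flat properly contained in $Y$. Within any $W$-orbit of faces, $P$ permutes those contained in $Y$ and fixes exactly those contained in $Y^P$. Counting modulo $p$ gives $\lambda_Y=\lambda_{Y^P}$. Part (i) follows by induction.

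For (ii), let $a$ be the orbit sum of a face spanning $X$. Then $\lambda_Y(a)=\lambda_X(a)=m_X\neq0$, so some face in this orbit lies in $Y$.

For (iii), take a minimal non-zero flat $Z$ with $\lambda_Z=\lambda_0$. It is not special, by (ii). The first paragraph and minimality give $Z^P=0$ for a Sylow $p$-subgroup $P$ of $N_Z$.
\end{proof}

\begin{rem}
If $p$ divides $|W|$, then $V$ is not special, so $\dim R$ exceeds the number of simple modules. As $R$ is commutative, some simple module then has a non-split self-extension. Hence $\D_F(W)$ has infinite global dimension, by the no loops theorem \cite{Igu}.
\end{rem}

\subsection{Descent algebras of type $\A$}\label{SS:typeA}
We use the following facts from \cite[\S\S3--5]{GKLLRT}; the identities hold over $\Z$. Let $\NS$ be the graded free $F$-algebra on generators $S_1,S_2,\ldots$, where $S_m$ has degree $m$. It is a cocommutative Hopf algebra with $\Delta(S_m)=\sum_iS_i\otimes S_{m-i}$ and $S_0=1$. Its component of degree $n$ is identified with $\D_{n,F}$. Here, for a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$ of $n$, the monomial $\Xi^\alpha=S_{\alpha_1}\cdots S_{\alpha_k}$ corresponds to the sum of the ordered set partitions with block sizes $\alpha$. When working in $\NS$, we write $*$ for the product of the descent algebra, and take it to be zero on elements of different degrees. Then
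\begin{equation}\label{Eq:split}
(f_1\cdots f_k)*g=\sum(f_1*g_{(1)})\cdots(f_k*g_{(k)}),
\end{equation}
where $\sum g_{(1)}\otimes\cdots\otimes g_{(k)}$ is the iterated coproduct of $g$.

Let $U_m$ be the space of primitive elements of degree $m$. By \eqref{Eq:split}, it consists of those $u$ with $\Xi^\alpha*u=0$ for all $\alpha\neq(m)$. So it is a right ideal of $\D_{m,F}$. It contains the Dynkin element
\begin{equation}\label{Eq:Dynkin}
\Psi_m=\sum_{\alpha=(\alpha_1,\ldots,\alpha_k)\vDash m}(-1)^{k-1}\alpha_k\,\Xi^\alpha,
\end{equation}
and $\Psi_m*u=mu$ for $u\in U_m$.

Flats correspond to set partitions. If $X$ has block sizes $\alpha$, we write $\lambda_\alpha$ for $\lambda_X$. Over $\Z$, the value $\lambda_\alpha(f)$ is the scalar product of the commutative image of $f$ with the power sum symmetric function indexed by $\alpha$. The commutative image of $\Psi_m$ is the $m$th power sum.

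\section{A criterion for finite finitistic dimension}\label{S:criterion}

Bass \cite{Bass} used socle elements to characterise the algebras of finitistic dimension zero. Inductive arguments give bounds when the only oriented cycles lie inside the strata of a partial order, as in L\"uck's work on EI categories \cite{Luck}. The following criterion is in the same spirit, but it allows oriented cycles through different strata.

\begin{thm}\label{T:criterion}
Let $A$ be a basic $F$-algebra and let $h:\Pi(A)\to\NN_0$ be a function. Suppose that, for each $\lambda\in\Pi(A)$, there is $z_\lambda\in A$ such that
\begin{enumerate}[(a)]
\item $z_\lambda\notin A(1-e_\lambda)A$, and
\item $z_\lambda\rad(A)e_\mu=0$ whenever $h(\mu)\geq h(\lambda)$.
\end{enumerate}
Then, in a finite minimal projective resolution of a left module, $Ae_\lambda$ occurs only in degrees at most $h(\lambda)$. In particular, $\lFD\,A\leq\max h$.
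\end{thm}

\begin{proof}
Let $(P_\bullet,\partial)$ be a finite minimal resolution for which the assertion fails. Among the pairs $(\lambda,t)$ such that $Ae_\lambda$ occurs in $P_t$, consider those with $t-h(\lambda)$ maximal, and choose one of them with $h(\lambda)$ minimal. Then $t>h(\lambda)$, so $t\geq1$.

By maximality, $Ae_\lambda$ does not occur in $P_{t+1}$. If $Ae_\mu$ occurs in $P_{t-1}$, then maximality gives $h(\mu)\geq h(\lambda)-1$. Equality would contradict the minimality of $h(\lambda)$, so $h(\mu)\geq h(\lambda)$.

Let $v$ be the generator $e_\lambda$ of a summand $Ae_\lambda$ of $P_t$. Each component of $\partial(v)$ lies in some $\rad(A)e_\mu$ with $h(\mu)\geq h(\lambda)$. Hence $\partial(z_\lambda v)=0$ by (b). By exactness,
\[z_\lambda v\in\partial(P_{t+1})=\partial\big(A(1-e_\lambda)P_{t+1}\big)\subseteq A(1-e_\lambda)P_t.\]
Projecting onto the chosen summand gives $z_\lambda e_\lambda\in A(1-e_\lambda)A$. This ideal also contains $z_\lambda(1-e_\lambda)$, which contradicts (a).
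\end{proof}

We shall verify condition (a) in the following way.

\begin{lem}\label{L:detect}
Let $\psi$ be a homomorphism from $A$ to a commutative algebra. If $\psi(e_\lambda)\psi(z)\neq0$, then $z\notin A(1-e_\lambda)A$.
\end{lem}

\begin{proof}
By commutativity, $\psi(e_\lambda)$ annihilates the image of $A(1-e_\lambda)A$.
\end{proof}

We can now treat left modules. When $G$ is trivial, the next theorem is a known bound for the global dimension of $FB$; see \cite{MSS} for more precise results in that case.

\begin{thm}\label{T:left}
Let a finite group $G$ act on a finite left regular band $B$ with support lattice $L$. Then $\lFD\,(FB)^G$ is at most the length of a longest chain in $L$.
\end{thm}

\begin{proof}
Put $A=(FB)^G$. For $X\in L$, let $d(X)$ be the largest $k$ for which there is a chain $X=X_0<\cdots<X_k$. Define
\[h(\lambda)=\min\{d(X):\lambda_X=\lambda\}.\]
Fix $\lambda$, and choose $X$ which attains this minimum. By the definition of $m_X$, there is an integral combination of orbit sums, all with supports in $GX$, whose image under $\sigma$ is $\varphi_X$. Let $z$ be its image in $A$.

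Let $I$ be the ideal of $FB$ spanned by the elements $x$ with $d(\sigma(x))<d(X)$. For $x,y\in B$, either $\chi_{\sigma(x)}(y)=1$ and $xy=x$, or $\chi_{\sigma(x)}(y)=0$ and $d(\sigma(xy))<d(\sigma(x))$. This has two consequences. First,
\begin{equation}\label{Eq:triangular}
za-\lambda(a)z\in I\cap A\qquad\text{for all }a\in A.
\end{equation}
Second, every composition factor of the right $A$-module $I$ is of the form $\lambda_Y$ with $d(Y)<d(X)$. So $Ie_\mu=0$ whenever $h(\mu)\geq h(\lambda)$. Since $z\rad(A)\subseteq I$ by \eqref{Eq:triangular}, condition (b) holds.

Taking $a=e_\lambda$ in \eqref{Eq:triangular}, we see that $\theta(ze_\lambda)$ is $\varphi_X$ plus a linear combination of basis elements $\varphi_Y$ with $d(Y)<d(X)$. It is therefore non-zero, and (a) holds by Lemma \ref{L:detect}. Now apply Theorem \ref{T:criterion}.
\end{proof}

\section{Cuspidal elements}\label{S:cusp}

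Left multiplication by faces is not triangular in the basis of faces, so right modules require different elements $z_\lambda$. We begin with a definition.

\begin{defn}
An element $c\in F\Sigma$ is \emph{cuspidal} if $yc=0$ for every face $y\neq1$. A cuspidal element $c\in\D_F(W)$ is \emph{admissible} if $\theta(c)$ is non-zero and is fixed by the normaliser of $W$ in the orthogonal group $O(V)$.
\end{defn}

Cuspidal elements are the Zie elements of Aguiar--Mahajan \cite{AM}. The point here is the non-vanishing of $\theta(c)$ in positive characteristic. If $c$ is cuspidal, then $ac=\chi_0(a)c$ for all $a\in F\Sigma$. An element $c\in\D_F(W)$ is cuspidal if and only if $\Xi^Jc=0$ for all $J\neq S$. Indeed, as $y$ runs over an orbit of faces, the products $yc$ involve disjoint sets of faces.

We need the restriction and induction maps of Bergeron--Bergeron--Howlett--Taylor \cite{BBHT}, in their geometric form. For a flat $X$, let $\Sigma_X$ be the face monoid of $W_X$. Retaining only the signs at the hyperplanes containing $X$ gives a homomorphism $\pi_X:\Sigma\to\Sigma_X$. Its linear extension maps $\D_F(W)$ into $\D_F(W_X)$, and $\chi_0\circ\pi_X=\chi_X$.

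If a face $x$ spans $X$, then $\pi_X$ restricts to a bijection $x\Sigma\to\Sigma_X$. We denote the inverse, and its linear extension, by $b\mapsto x\circ b$. Thus $x\circ b$ has the signs of $b$ at the hyperplanes containing $X$, and those of $x$ at the others. For $c\in\D_F(W_X)$, put
\[\ind_x(c)=\sum_{w\in W/W_X}w(x\circ c)\in\D_F(W).\]
The coefficients of $\Xi^\emptyset$ in $c$ and in $\ind_x(c)$ are equal, since each chamber has exactly one face in the orbit $Wx$.

\begin{lem}\label{L:action}
Let $x$ be a face spanning $X$, and let $c\in F\Sigma_X$ be cuspidal. For any face $y\in\Sigma$,
\[y(x\circ c)=\begin{cases}(yx)\circ c&\text{if }y\subseteq X,\\0&\text{otherwise.}\end{cases}\]
\end{lem}

\begin{proof}
Let $b\in\Sigma_X$. If $y\subseteq X$, then $yx$ spans $X$, and a comparison of signs gives $y(x\circ b)=(yx)\circ b$. For arbitrary $y$, it gives $y(x\circ b)=y\big(x\circ(\pi_X(y)b)\big)$. If $y\not\subseteq X$, then $\pi_X(y)\neq1$ and so $\pi_X(y)c=0$.
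\end{proof}

The next two lemmas provide admissible elements in four situations. In types $\A$, $\E_6$ and $\E_7$, the normaliser of $W$ in $O(V)$ is $\pm W$. It acts trivially on $R$, so in these types the invariance of $\theta(c)$ is automatic.

\begin{lem}\label{L:three}
An admissible element exists in each of the following cases.
\begin{enumerate}[(i)]
\item The group $W$ has type $\A$.
\item There is a $p$-subgroup $P\leq W$ with $V^P=0$.
\item For every flat $Z\neq0$ and every $p$-subgroup $P\leq N_Z$, we have $Z^P\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), take $\Psi_n$. It is cuspidal, and by \eqref{Eq:Dynkin} the sum of the chambers occurs in it with coefficient $\pm1$.

In case (ii), take $c=\Xi^\emptyset$, so that $\theta(c)=\varphi_V$. Let $y\neq1$ be a face with span $Y$. The group $P$ has no fixed point on the orbit $Wy$, so $p$ divides $|W:W_Y|$. But $yc$ is $|W:W_Y|$ times the sum of the chambers in $y\Sigma$. Hence $yc=0$.

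In case (iii), take $c=e_{\lambda_0}$. By Lemma \ref{L:special}(iii), we have $\lambda_Y(c)=0$ for all $Y\neq0$. The span of the faces $y\neq1$ is a right module whose composition factors are of the form $\lambda_Y$ with $Y\neq0$. It is therefore annihilated by $c$, and $c$ is cuspidal. Finally, $\theta(c)$ is the unique primitive idempotent of $R$ on which $\lambda_0$ is non-zero, so it is invariant.
\end{proof}

\begin{lem}\label{L:E6E7}
An admissible element exists when $W$ has type $\E_6$ and $p=2$, and when $W$ has type $\E_7$ and $p=3$.
\end{lem}

\begin{proof}
Let $X$ be the span of a root subsystem of type $\A_{p-1}$. In both cases the roots orthogonal to $X$ form a system of type $\A_5$ and span $X^\perp$. So $X$ is a flat and $W_X\cong\mathfrak S_6$. The Weyl group of the subsystem acts faithfully on $X$, and hence $p\mid m_X$.

We first choose an $N_X$-invariant cuspidal element $b\in\D_F(W_X)$. For $\E_6$, the group $N_X$ is generated by $W_X$ and a reflection which acts trivially on $X^\perp$, and we take $b=\Psi_6$. For $\E_7$, the group $N_X$ acts on $X^\perp$ through $\pm W_X$. We take $b$ to be the sum of $\Psi_6$ and its image under the antipodal map on faces. The coefficient of $\Xi^\emptyset$ in $b$ is $-1$ and $-2$ respectively, and is non-zero in $F$.

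Let $x$ span $X$ and put $c=\ind_x(b)$. Then $\theta(c)\neq0$. For $X'=wX$, the element $b_{X'}=wb$ does not depend on the choice of $w$. By Lemma \ref{L:action}, for a face $y\neq1$,
\[yc=\sum_{\substack{X'\in WX\\ y\subseteq X'}}\ \sum_{\substack{x'\in Wx\\ \sigma(x')=X'}}(yx')\circ b_{X'}.\]
Each inner sum has $m_X$ terms. If $y$ spans $X'$, then they are all equal and the sum vanishes. Otherwise $W$ has type $\E_7$ and $y$ is a ray in the plane $X'$. Then $yx'$ depends only on the side of the line $\sigma(y)$ on which $x'$ lies. Since $-1\in W$, each side accounts for $m_X/2$ terms, and this number is divisible by $3$. So $yc=0$.
\end{proof}

\begin{thm}\label{T:cusp}
For every finite Coxeter group $W$ and every field $F$, the algebra $\D_F(W)$ contains an admissible element.
\end{thm}

\begin{proof}
For a direct product of Coxeter groups, the algebras $F\Sigma$, $\D_F(W)$ and $R$ are the tensor products of those of the factors. The normaliser of $W$ permutes the irreducible factors. So a tensor product of admissible elements is admissible, provided that we use the same element for isomorphic factors. We may thus assume that $W$ is irreducible. By parts (i) and (iii) of Lemma \ref{L:three}, we may also assume that $W$ is not of type $\A$ and that $p$ divides $|W|$. Below, (ii) and (iii) refer to that lemma.

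Suppose that $p=2$. If $-1\in W$, then (ii) holds. In type $\mathbb D$ it holds for the group of sign changes. Type $\E_6$ is covered by Lemma \ref{L:E6E7}. This leaves $\mathbb I_2(m)$ with $m$ odd. Here a non-trivial $2$-subgroup is generated by a reflection. Its only stable non-zero flats are $V$ and its own reflecting line, so (iii) holds.

Now let $p$ be odd. For $\mathbb I_2(m)$ we have $p\mid m$, and a rotation of order $p$ gives (ii). In types $\mathbb B$ and $\mathbb D$, a flat $Z$ has a basis of vectors with entries $0,\pm1$ and disjoint supports, which $N_Z$ permutes up to sign. An element of odd order cannot send a non-zero vector to its negative. So the sum of the $P$-orbit of a basis vector is non-zero, and (iii) holds.

For the following pairs $(W,p)$, the group $W$ contains a reflection subgroup of full rank of the type shown. A Sylow $p$-subgroup of it gives (ii).
\[\begin{array}{cccccc}
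(\mathbb F_4,3)&(\E_6,3)&(\E_8,3)&(\E_8,5)&(\HH_4,3)&(\HH_4,5)\\ \hline
2\A_2&3\A_2&4\A_2&2\A_4&2\A_2&2\mathbb I_2(5)
\end{array}\]

The pair $(\E_7,3)$ is covered by Lemma \ref{L:E6E7}. Six pairs remain, and for each of them a Sylow $p$-subgroup $P$ has order $p$. It lies in a parabolic subgroup of type $\A_{p-1}$, or of type $\mathbb I_2(5)$ for $(\HH_3,5)$. The space $V^P$ is the orthogonal complement of the roots of this subgroup, and we have the following data.
\[\begin{array}{c|cccccc}
&(\HH_3,3)&(\HH_3,5)&(\E_6,5)&(\E_7,5)&(\E_7,7)&(\E_8,7)\\ \hline
\dim V^P&1&1&2&3&1&2\\
\text{roots in }V^P&\text{none}&\text{none}&\A_1&\A_2&\text{none}&\A_1
\end{array}\]
Suppose that $Z\neq0$ is a $P$-stable flat with $Z^P=0$. Then $Z\subseteq(V^P)^\perp$. In type $\HH_3$, this space is an irreducible real representation of $P$. In type $\E$, it is irreducible over $\mathbb Q$ and flats are rational subspaces. In either case $Z=(V^P)^\perp$. But then $V^P=Z^\perp$ is spanned by roots, contrary to the table. So (iii) holds.
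\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

We now induce admissible elements from the stabilisers of the special flats. This gives the following bound for right modules.

\begin{thm}\label{T:right}
The dimension $\rFD\,\D_F(W)$ is at most the largest $k$ for which there is a chain $X_0\subsetneq\cdots\subsetneq X_k$ of special flats.
\end{thm}

\begin{proof}
Put $A=\D_F(W)$. For a special flat $X$, let $h(\lambda_X)$ be the length of a longest chain of special flats ending at $X$. By Lemma \ref{L:special}, this defines a function on $\Pi(A)$, and
\begin{equation}\label{Eq:drop}
h(\lambda_Y)<h(\lambda_X)\qquad\text{whenever $X$ is special and $Y\subsetneq X$ is a flat.}
\end{equation}
Fix a special flat $X$ and a face $x$ spanning it, and put $\lambda=\lambda_X$. Let $c\in\D_F(W_X)$ be admissible, as in Theorem \ref{T:cusp}, and put $z=\ind_x(c)$. We check the hypotheses of Theorem \ref{T:criterion} for the opposite algebra of $A$.

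For (a), we compute $\pi_X(z)$. Since $\pi_X(x)=1$, we have $\pi_X(z)=\pi_X(xz)$. By Lemma \ref{L:action}, the face $x$ annihilates the term $w(x\circ c)$ unless $wX=X$. Hence
\[\pi_X(z)=\sum_{w\in N_X/W_X}wc.\]
This element is cuspidal, so $\pi_X(e_\lambda)\pi_X(z)=\chi_X(e_\lambda)\pi_X(z)=\pi_X(z)$. Let $\theta_X$ be the map $\theta$ for the group $W_X$, and put $\psi=\theta_X\circ\pi_X$. The group $N_X$ acts orthogonally on $X^\perp$ and normalises $W_X$, so it fixes $\theta_X(c)$. As $X$ is special,
\[\psi(e_\lambda)\psi(z)=m_X\,\theta_X(c)\neq0.\]
So (a) follows from Lemma \ref{L:detect}.

For (b), we must show that $e_\mu\rad(A)z=0$ whenever $h(\mu)\geq h(\lambda)$. Let $\Gamma_X$ be the left $F\Sigma$-module whose basis is the set of faces spanning $X$. A face $y$ acts on it by multiplication if $y\subseteq X$, and by zero otherwise. Let $\Gamma_X^0$ be the submodule of elements whose coefficients sum to zero. The quotient is $\chi_X$, so $\rad(A)\Gamma_X\subseteq\Gamma_X^0$.

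The module $\Gamma_X^0$ is annihilated by the faces not contained in $X$, and also by the faces spanning $X$. Its composition factors are therefore of the form $\chi_Y$ with $Y\subsetneq X$. By \eqref{Eq:drop}, we obtain $e_\mu\rad(A)\Gamma_X=0$. The same holds for each $\Gamma_{wX}$.

By Lemma \ref{L:action}, the map $\Gamma_{wX}\to F\Sigma$ given by $x'\mapsto x'\circ wc$ is a homomorphism of left modules. Its image contains $w(x\circ c)$. So $e_\mu\rad(A)$ annihilates every term of $z$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A chain of flats has length at most $\dim V=|S|$. Apply Theorem \ref{T:left}, with $B=\Sigma$ and $G=W$, and Theorem \ref{T:right}.
\end{proof}

We record two standard consequences. The first is an effective form of the strong Nakayama conjecture for these algebras, and the second is Gorenstein symmetry.

\begin{cor}
Let $A=\D_F(W)$.
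\begin{enumerate}[(i)]
\item If $M\neq0$ is a finitely generated left or right $A$-module, then $\Ext^i_A(M,A)\neq0$ for some $i$ with $0\leq i\leq|S|$.
\item The injective dimension of $A$ is finite on the left if and only if it is finite on the right.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that (i) fails, and let $P_\bullet$ be a minimal projective resolution of $M$. Applying $\mathsf{Hom}_A(-,A)$ gives an exact sequence $0\to P_0^*\to\cdots\to P_{|S|+1}^*$ whose maps lie in the radical. Since $P_0^*\neq0$, the cokernel of the last map has projective dimension $|S|+1$. This contradicts Theorem \ref{T:main}. Part (ii) follows from Theorem \ref{T:main} and \cite[Proposition 6.10]{AR}.
\end{proof}

\section{Proof of Theorem \ref{T:typeA}}\label{S:typeA}

In this section, $p$ is a prime and $A=\D_{n,F}$. We use the notation of Subsection \ref{SS:typeA}. The upper bound follows quickly from the previous section.

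\begin{lem}\label{L:upper}
We have $\rFD\,A<\sqrt{2(p-1)n}$.
\end{lem}

\begin{proof}
If $X$ has $k_i$ blocks of size $i$, then $m_X=\prod_ik_i!$. So $X$ is special if and only if $k_i<p$ for all $i$. In that case its $j$th smallest block has size at least $j/(p-1)$. If there are $k$ blocks, then $n\geq k(k+1)/(2(p-1))$. Since $\dim X=k-1$, the result follows from Theorem \ref{T:right}.
\end{proof}

For the lower bounds, we build explicit resolutions. Call a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$ of $n$ \emph{good} if its parts are distinct and not divisible by $p$. For such $\alpha$, put
\[E_\alpha=\frac{\Psi_{\alpha_1}\cdots\Psi_{\alpha_k}}{\alpha_1\cdots\alpha_k},\qquad U_\alpha=U_{\alpha_1}\cdots U_{\alpha_k}\cong U_{\alpha_1}\otimes\cdots\otimes U_{\alpha_k}.\]
In characteristic zero, these elements and the next lemma are familiar from \cite{GR,GKLLRT}.

\begin{lem}\label{L:good}
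Let $\alpha$ and $\beta$ be good, and let $u=u_1\cdots u_k$ with $u_i\in U_{\alpha_i}$.
\begin{enumerate}[(i)]
\item We have $E_\alpha*u=u$. The element $E_\alpha$ is an idempotent and $E_\alpha*A=U_\alpha$.
\item The left ideal $A*u$ is spanned by the $k!$ products of the $u_i$ in all possible orders. If these are linearly independent, then $A*u\cong A*E_\alpha$.
\item We have $\lambda_\alpha(E_\beta)=1$ if $\beta$ is a rearrangement of $\alpha$, and $\lambda_\alpha(E_\beta)=0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
An iterated coproduct of $u$ is the sum over all ways of distributing the $u_i$ among the tensor factors. For $k$ factors to have degrees $\alpha_1,\ldots,\alpha_k$, each must receive exactly one $u_i$. As the parts are distinct, there is only one such distribution. Now \eqref{Eq:split} gives $E_\alpha*u=u$. It also gives $E_\alpha*A\subseteq U_\alpha$, because each $U_m$ is a right ideal. Since $E_\alpha\in U_\alpha$, this proves (i).

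In the same way, $\Xi^\gamma*u$ is a sum of reordered products for any composition $\gamma$. Each reordered product arises on its own when $\gamma$ is the corresponding rearrangement of $\alpha$. In particular, $\dim A*E_\alpha\leq k!$. By (i), right multiplication by $u$ maps $A*E_\alpha$ onto $A*u$, and (ii) follows. Part (iii) is the orthogonality of the power sums.
\end{proof}

Put $r=\lfloor\sqrt n/9\rfloor$. We may assume that $r\geq1$. We next construct a good composition $\alpha(I)$ of $n$ for each subset $I\subseteq\{1,\ldots,r\}$.

Any six consecutive integers include three, none divisible by $p$, whose sum is not divisible by $p$. For $p=2$, take the odd ones. For odd $p$, choose four which are not divisible by $p$. If all their sums of three were divisible by $p$, then the four would be congruent modulo $p$, which is impossible.

Divide $\{6r+1,\ldots,12r\}$ into $r$ intervals of six integers, and choose such a triple $a_j<b_j<c_j$ in the $j$th interval. Then $c_j<2a_j$. The sums $d_j=a_j+b_j+c_j$ are distinct and lie between $18r$ and $36r$. The number $q=n-\sum_jd_j$ is at least $45r^2$. Let $\rho=(q)$ if $p\nmid q$, and let $\rho=(q-1,1)$ otherwise.

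To form $\alpha(I)$, write down, for $j=1,\ldots,r$, the part $d_j$ if $j\in I$ and the parts $a_j,b_j,c_j$ if $j\notin I$. Then append $\rho$. All these compositions are good, and no two are rearrangements of each other.

\begin{lem}\label{L:lowerright}
There is a finite-dimensional right $A$-module of projective dimension $r$.
\end{lem}

\begin{proof}
We claim that, for each $j$, the map
\begin{equation}\label{Eq:bracket}
U_{a_j}\otimes U_{b_j}\otimes U_{c_j}\longrightarrow U_{d_j},\qquad u\otimes v\otimes w\mapsto[[u,v],w]
\end{equation}
is injective. The three spaces on the left generate a connected graded Hopf subalgebra $H$ of $\NS$. By \cite[Theorem 4.4]{MM}, the algebra $\NS$ is a free $H$-module. The trivial module has a free resolution of length one over the free algebra $\NS$, and hence also over $H$. So $H$ is freely generated by any graded complement of $H_+^2$ in its augmentation ideal $H_+$. As $c_j<2a_j$, the space $U_{a_j}\oplus U_{b_j}\oplus U_{c_j}$ is such a complement. The claim follows, since the component of $[[u,v],w]$ in $U_{a_j}U_{b_j}U_{c_j}$ is $uvw$.

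Regard \eqref{Eq:bracket} as a complex $K_j$ in degrees $1$ and $0$, and put
\[C=K_1\otimes\cdots\otimes K_r\otimes U_\rho.\]
Its homology is concentrated in degree $0$, and $C_i=\bigoplus_{|I|=r-i}U_{\alpha(I)}$. By \eqref{Eq:split}, the algebra $A$ acts on these tensor products through the coproduct. Since the coproduct is cocommutative, permuting factors and multiplying them are both $A$-linear. So the differentials are $A$-linear, and $C$ is a projective resolution by Lemma \ref{L:good}(i).

By Lemma \ref{L:good}(iii), the simple module $\lambda_{\alpha(\emptyset)}$ is a quotient of $C_r$ but not of $C_{r-1}$. Hence the injection $C_r\to C_{r-1}$ does not split, and $H_0(C)$ has projective dimension $r$.
\end{proof}

\begin{lem}\label{L:lowerleft}
There is a finite-dimensional left $A$-module of projective dimension $r$.
\end{lem}

\begin{proof}
By \eqref{Eq:Dynkin}, the $\Psi_m$ with $p\nmid m$ form part of a free generating set of $\NS$. So $A*E_{\alpha(\emptyset)}$ has a basis consisting of the words which use each letter $\Psi_m$, for $m$ a part of $\alpha(\emptyset)$, exactly once.

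Put $t_j=[[\Psi_{a_j},\Psi_{b_j}],\Psi_{c_j}]\in U_{d_j}$. For a basis word $w$, let $I(w)$ be the set of $j$ for which $\Psi_{a_j}\Psi_{b_j}\Psi_{c_j}$ is a consecutive subword of $w$. Let $\widetilde w$ be obtained by replacing each of these subwords by $t_j$. Then $\widetilde w$ is $w$ plus a combination of lexicographically larger words. Hence the $\widetilde w$ also form a basis.

Let $f_I$ be obtained from the product $\prod\Psi_m$, taken over the parts of $\alpha(I)$, by replacing $\Psi_{d_j}$ with $t_j$ for each $j\in I$. Put $T_I=A*f_I$, and let $k$ be the number of parts of $\alpha(I)$. By Lemma \ref{L:good}(ii), the module $T_I$ is spanned by $k!$ elements and contains the $k!$ elements $\widetilde w$ with $I\subseteq I(w)$. So these form a basis of $T_I$, and $T_I\cong A*E_{\alpha(I)}$ is projective.

The inclusions $T_I\subseteq T_{I\setminus\{j\}}$, with the usual alternating signs, define a complex $C$ with $C_i=\bigoplus_{|I|=i}T_I$. As a complex of vector spaces, it is the direct sum over $w$ of the augmented chain complexes of the simplices with vertex sets $I(w)$. Its homology is therefore concentrated in degree $0$. Finally, $\lambda_{\alpha(\{1,\ldots,r\})}$ is a quotient of $C_r$ but not of $C_{r-1}$. As before, $H_0(C)$ has projective dimension $r$.
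\end{proof}

\begin{proof}[Proof of Theorem \ref{T:typeA}]
Combine Lemmas \ref{L:upper}, \ref{L:lowerright} and \ref{L:lowerleft}.
\end{proof}

For left modules, our bounds are $\lfloor\sqrt n/9\rfloor$ and $n-1$, and we have not been able to close the gap.

\begin{ques}
For a fixed prime $p$, does $\lFD\,\D_{n,F}$ also have order of growth $\sqrt n$?
\end{ques}

We finish by showing that Theorem \ref{T:main} cannot be deduced from a standard stratification.

\begin{eg}\label{Eg:D7}
Let $p=2$ and $A=\D_{7,F}$. In characteristic zero, the Cartan number $C_{\mu\nu}$ counts the multisets of Lyndon words whose letters are the parts of $\mu$ and whose letter sums are the parts of $\nu$ (see \cite{GR,Sch}). Applying \cite[Theorem 8]{APW}, and ordering the $2$-regular partitions as $421,43,61,52,7$, we find that $A$ has Cartan matrix
\[\begin{pmatrix}8&5&5&6&7\\2&6&4&4&6\\0&1&2&0&2\\0&0&1&2&2\\0&0&0&0&1\end{pmatrix}.\]
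The rows list the composition factors of the indecomposable projective left modules.

A standard stratification repeatedly factors out an ideal which is generated by a primitive idempotent $e$ and is projective as a left module. At each step, the column of $e$ must be divisible by its diagonal entry, and the Cartan matrix of the quotient is the Schur complement of that entry. Removing the vertex $7$ does not alter the entries between the other vertices. Among those, only $52$ can be removed first, and only $61$ after it. This leaves
\[\begin{pmatrix}8&4\\2&5\end{pmatrix},\]
in which neither column has the required divisibility. For right modules one uses rows, and none of the first four rows qualifies. So $A$ is not standardly stratified on either side. It is wild and has infinite global dimension. Nevertheless, a $2$-regular partition of $7$ has at most three parts, so Theorem \ref{T:right} gives $\rFD\,A\leq2$.
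\end{eg}

\end{document}
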